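\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ll}{\langle}
\newcommand{\Rr}{\rangle}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[A short proof of ergodicity for the Ginzburg-Landau equation]
{A short proof of ergodicity for the real Ginzburg-Landau equation with
$\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of L.~Xu's theorem that the real
Ginzburg-Landau equation for mean zero functions on $\R/\Z$, forced by a
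cylindrical $\alpha$-stable noise, has exactly one invariant measure. At
time $t$ the solution map sends the whole state space into a set whose
diameter is at most a deterministic number $\delta(t)$, and
$\delta(t)\to0$. This one estimate, of a kind familiar for porous media
equations, gives both existence and uniqueness. Well-posedness is also
proved from scratch. The argument covers all $\alpha\in(0,2)$, allows
degenerate noise, and gives an exponential rate that is uniform in the
initial state.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the long-time behaviour of
\begin{equation}\label{e:Intro}
dX=(\partial_\xi^2X+X-X^3)\,dt+dL_t,
\end{equation}
posed in the space of mean zero functions on $\T=\R/\Z$, where $L$ is a
cylindrical $\alpha$-stable process. Section \ref{s:Set} contains the
precise setting.

Xu \cite{Xu13} proved that \eqref{e:Intro} is well posed and has an
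invariant measure for $\alpha\in(1,2)$. He proved that this measure is
unique when $\alpha\in(3/2,2)$ and the noise is sufficiently
nondegenerate. His existence proof uses Galerkin approximation, It\^o's
formula and the Krylov-Bogoliubov theorem. His uniqueness proof combines
accessibility of zero with the strong Feller property, which rests on a
gradient estimate from \cite{PZ11}. Irreducibility and exponential
ergodicity were later obtained in \cite{WXX17}. The shortest other route
we know is the general one of \cite[Section 3]{WYZZ22}. It replaces the
strong Feller property by the $e$-property and so admits degenerate noise
and all $\alpha\in(0,2)$. It still needs variational well-posedness
theory, accessibility, an abstract uniqueness criterion, and a separate
existence proof by It\^o's formula and Krylov-Bogoliubov.

None of these tools is needed. The first eigenvalue of $-\partial_\xi^2$
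on mean zero functions is $4\pi^2>1$, and the cube is superlinearly
monotone. Hence the squared distance $\varphi$ between two solutions with
the same noise satisfies
\[
\varphi'\le-2(4\pi^2-1)\varphi-\tfrac12\varphi^2 .
\]
The quadratic term bounds $\varphi(t)$ independently of $\varphi(0)$. So
the laws of $X_t$ form a Cauchy family, however heavy their tails, and
their limit does not depend on the initial law.

The mechanism is not new. Comparing solutions with the same noise is the
classical dissipativity method \cite{DPZ96}; see \cite{MZ10} for square
integrable jump noise. Bounds that are uniform in the initial state were
used for porous media equations in \cite{DRRW06}. The closest work is that
of Gess, Liu and R\"ockner \cite{GLR11}, who derive from such a bound a
one-point random attractor for general additive noise. Their theorem does
not apply as stated to \eqref{e:Intro}: it requires one exponent for both
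coercivity and growth in $H^1$, and here the first must be at most $2$ and
the second at least $4$.

What we add is the observation that this mechanism settles Xu's theorem,
together with a short construction of the solution. As no moments of the
solution are required, the maximal inequality of \cite{Xu13} can be
replaced by a few lines (Section \ref{s:Z}). All three main theorems of
\cite{Xu13} are proved below, and only textbook facts are quoted.

\section{The equation and the main results}\label{s:Set}
Let $H$ be the subspace of mean zero functions in $L^2(\T;\R)$, and let
$\Pi$ be the orthogonal projection onto $H$. Put $\Z_*=\Z\setminus\{0\}$.
The functions
\[
e_k(\xi)=\sqrt2\cos(2\pi k\xi),\qquad e_{-k}(\xi)=\sqrt2\sin(2\pi k\xi),
\qquad k\ge1,
\]
form an orthonormal basis of $H$. The operator $A=-\partial_\xi^2$
satisfies $Ae_k=\gamma_ke_k$ with $\gamma_k=4\pi^2k^2$. Let
$V=\mcl D(A^{1/2})$, with
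$\|u\|_V^2=\sum_k\gamma_k\Ll u,e_k\Rr_H^2=\int_\T|u'|^2d\xi$. The
semigroup $e^{-At}$ is strongly continuous and contractive on both $H$ and
$V$. We write $D(I;E)$ for the c\`adl\`ag functions from an interval $I$
to $E$. Such functions are bounded on compact subintervals.

The equation is
\begin{equation}\label{e:X}
dX_t+[AX_t+N(X_t)]\,dt=dL_t,\qquad X_0=x\in H,
\end{equation}
under the following standing assumptions.
\begin{itemize}
\item[(i)] $N(u)=\Pi(u^3)-u$ for $u\in V$.
\item[(ii)] $L_t=\sum_{k\in\Z_*}\beta_kl_k(t)e_k$, where the $l_k$ are
independent c\`adl\`ag L\'evy processes with
$\E e^{irl_k(t)}=e^{-t|r|^\alpha}$, and
\[
0<\alpha<2,\qquad |\beta_k|\le C_0\gamma_k^{-\beta},\qquad
\beta>\frac12+\frac1{2\alpha}.
\]
\end{itemize}
A \emph{mild solution} is a process with paths in
$D([0,\infty);H)\cap D((0,\infty);V)$ such that
\begin{equation}\label{e:Mild}
X_t=e^{-At}x-\int_0^te^{-A(t-s)}N(X_s)\,ds+Z_t,\qquad
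Z_t=\int_0^te^{-A(t-s)}dL_s .
\end{equation}
The first integral is allowed to be improper at $s=0$. For the solution we
construct, it converges absolutely.

\begin{rem}
The projection $\Pi$ is not displayed in \cite{Xu13}. It is forced by the
state space used there, since $u^3$ need not have mean zero. We use the
real Fourier basis so that $L$ is real valued. In addition to (ii),
\cite{Xu13} assumes $\alpha>1$ and $|\beta_k|\ge C_1\gamma_k^{-\beta}$
and, for uniqueness, $\alpha>\frac32$ and $\beta<\frac32-\frac1\alpha$.
\end{rem}

Throughout the paper,
\[
\lambda=4\pi^2-1,\qquad
\delta(t)=\Big(\frac{4\lambda}{e^{2\lambda t}-1}\Big)^{1/2}.
\]
We need four elementary inequalities, which are checked in the appendix.
For $x\in H$, $u,v\in V$ and $t>0$,
\begin{gather}
\|e^{-At}x\|_V\le t^{-1/2}\|x\|_H,\label{e:Smooth}\\
\|u\|_\infty^2\le\|u\|_H\|u\|_V\le\|u\|_V^2,\label{e:Agmon}\\
\|N(u)-N(v)\|_H\le
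\big(1+3\max\{\|u\|^2_\infty,\|v\|^2_\infty\}\big)\|u-v\|_H,
\label{e:Lip}\\
\|u-v\|_V^2+\Ll N(u)-N(v),u-v\Rr_H\ge
\lambda\|u-v\|_H^2+\tfrac14\|u-v\|_H^4.\label{e:Mon}
\end{gather}

Here are the results. They hold under (i) and (ii) alone.

\begin{thm}\label{t:Well}
Eq. \eqref{e:X} is well posed in the following sense.
\begin{enumerate}
\item Almost surely, it has a unique mild solution $X^x$ for every
$x\in H$.
\item $X^x$ is a Markov process with transition semigroup
$P_tf(x)=\E f(X_t^x)$.
\item If $x\in V$, then almost surely $X^x\in D([0,\infty);V)$. In
particular $\sup_{t\le T}\|X^x_t\|_V<\infty$ for all $T>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:Erg}
$(P_t)_{t\ge0}$ has exactly one invariant probability measure $\mu$ on
$H$. It satisfies $\mu(V)=1$, and for every bounded Lipschitz function
$f:H\to\R$,
\begin{equation}\label{e:Rate}
\sup_{x\in H}|P_tf(x)-\mu(f)|\le\delta(t)\Lip(f),\qquad t>0 .
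\end{equation}
\end{thm}

A reader who accepts Theorem \ref{t:Well} needs only Sections
\ref{s:Con} and \ref{s:Erg}.

\section{The stochastic convolution}\label{s:Z}
By definition $Z_t=\sum_kZ^k_te_k$, where, after an integration by parts,
\begin{equation}\label{e:IBP}
Z^k_t=\beta_k\int_0^te^{-\gamma_k(t-s)}dl_k(s)
=\beta_kl_k(t)-\beta_k\int_0^t\gamma_ke^{-\gamma_k(t-s)}l_k(s)\,ds .
\end{equation}
The use of \eqref{e:IBP} to bound a single coordinate is taken from
\cite[Section 3]{Xu13}, and the c\`adl\`ag property of $Z$ is known from
\cite{LZ12}. We simply sum the coordinate bounds.

\begin{lem}\label{l:Z}
Almost surely, $\sum_kZ^k_te_k$ converges in $V$, uniformly on bounded
time intervals. Hence $Z\in D([0,\infty);V)$ almost surely.
\end{lem}

\begin{proof}
Fix $T\in\N$ and put $M_k=\sup_{t\le T}|l_k(t)|$. By (ii) there is
$p\in(0,\alpha)$ with $p(2\beta-1)>1$. L\'evy's inequality for symmetric
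processes, $\PP(M_k>r)\le2\PP(|l_k(T)|>r)$, gives
$\E M_k^p\le2\E|l_1(T)|^p<\infty$. By \eqref{e:IBP},
\[
a_k:=\sup_{t\le T}\|Z^k_te_k\|_V\le2\gamma_k^{1/2}|\beta_k|M_k
\le2C_0(2\pi|k|)^{1-2\beta}M_k .
\]
Thus $\E\sum_ka_k^p<\infty$, and almost surely
$(a_k)\in\ell^p\subset\ell^2$. Since the $e_k$ are orthogonal in $V$, the
series converges uniformly on $[0,T]$. Its terms are c\`adl\`ag, so its
sum is too.
\end{proof}

We set $Z=0$ on the exceptional null set. All paths of $Z$ then lie in
\[
\mcl Z=\{z\in D([0,\infty);V):z_0=0\}.
\]

\section{Contraction property}\label{s:Con}
This section is deterministic. A \emph{solution on $[0,T]$ with data}
$(x,z)\in H\times\mcl Z$ is a function $u\in D([0,T];H)\cap D((0,T];V)$
such that
\begin{equation}\label{e:u}
u_t=e^{-At}x-\int_0^te^{-A(t-s)}N(u_s)\,ds+z_t,\qquad0\le t\le T .
\end{equation}
Splitting the integral at a time $s$ shows that $u_{s+\cdot}$ is a
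solution with data
\begin{equation}\label{e:Shift}
(u_s,\theta_sz),\qquad(\theta_sz)_t:=z_{s+t}-e^{-At}z_s .
\end{equation}
Conversely, a solution on $[0,s]$ followed by a solution with data
\eqref{e:Shift} is a solution with data $(x,z)$.

We first recall the standard facts about the linear equation.

\begin{lem}\label{l:Lin}
Let $x\in H$, $g\in L^1(0,T;H)$ and
$w_t=e^{-At}x+\int_0^te^{-A(t-s)}g_s\,ds$.
\begin{itemize}
\item[(a)] $w\in C([0,T];H)$, and
$\|w_t\|_H^2=\|x\|_H^2+2\int_0^t\big(\Ll g_s,w_s\Rr_H-\|w_s\|_V^2\big)ds$.
\item[(b)] If $g$ is bounded on $[\e,T]$ for each $\e>0$, then
$w\in C((0,T];V)$. If $g$ is bounded and $x\in V$, then
$w\in C([0,T];V)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Continuity follows from dominated convergence. The coordinates satisfy
$\dot w^k=-\gamma_kw^k+g^k$. Multiply by $2w^k$, integrate, and sum over
$k$.

(b) By the Cauchy-Schwarz inequality,
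\[
\sup_{t\le T}\gamma_k\Big|\int_0^te^{-\gamma_k(t-s)}g^k_s\,ds\Big|^2
\le\frac12\int_0^T|g_s^k|^2ds .
\]
If $g$ is bounded, the right side is summable in $k$, so the integral term
of $w$ lies in $C([0,T];V)$. This proves the second claim. For the first,
apply the same argument from time $\e$, and note that
$e^{-A(t-\e)}w_\e$ is continuous in $V$ for $t>\e$.
\end{proof}

The next lemma is the heart of the proof; compare the contraction lemma in
\cite[Section 2.3]{GLR11}.

\begin{lem}\label{l:Con}
If $u$ and $v$ are solutions on $[0,T]$ with data $(x,z)$ and $(y,z)$,
then
\[
\|u_t-v_t\|_H\le\min\{\|x-y\|_H,\ \delta(t)\},\qquad0<t\le T .
\]
In particular, there is at most one solution with given data.
\end{lem}

\begin{proof}
Let $\varphi(t)=\|u_t-v_t\|_H^2$. The path $z$ cancels in $u-v$, and
$N(v)-N(u)$ is bounded on $[s,T]$ for each $s>0$. By Lemma \ref{l:Lin}(a),
applied from time $s$, and by \eqref{e:Mon}, the function $\varphi$ is
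absolutely continuous on $[s,T]$ and
\[
\varphi'\le-2\lambda\varphi-\tfrac12\varphi^2\qquad\text{a.e.}
\]
As $\varphi$ is right continuous at $0$, it is nonincreasing on $[0,T]$.
This is the first bound.

For the second we may assume $\varphi(t)>0$. Then $\varphi\ge\varphi(t)>0$
on $[0,t]$, and
\[
\frac{d}{dr}\,\frac{e^{-2\lambda r}}{\varphi(r)}\ge\frac12e^{-2\lambda r}
\qquad\text{for a.e. }r\in(0,t).
\]
Integrating over $[s,t]$ and letting $s\downarrow0$ gives
$e^{-2\lambda t}/\varphi(t)\ge(1-e^{-2\lambda t})/(4\lambda)$, that is,
$\varphi(t)\le\delta(t)^2$.
\end{proof}

\section{Proof of Theorem \ref{t:Well}}
Local solutions come from the usual fixed point argument in a
time-weighted norm, as in \cite{FK64} and \cite{Xu13}. Thanks to
\eqref{e:Agmon}, one such argument serves for both $x\in H$ and $x\in V$.

\begin{lem}\label{l:Loc}
Let $R>0$, $M=1+12R^2$ and $\tau=(2\pi M)^{-2}$. If
$\|x\|_H+\sup_{t\le1}\|z_t\|_V\le R$, then \eqref{e:u} has a solution $u$
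on $[0,\tau]$ with $N(u)\in L^1(0,\tau;H)$. If also $x\in V$, then
$u\in D([0,\tau];V)$.
\end{lem}

\begin{proof}
Consider the complete metric space
\[
S=\{u\in D((0,\tau];V):\|u\|_*\le2R\},\qquad
\|u\|_*=\sup_{0<t\le\tau}\max\{\|u_t\|_H,\sqrt t\,\|u_t\|_V\},
\]
and let $(\Gamma u)_t$ be the right side of \eqref{e:u}. For $u\in S$,
\eqref{e:Agmon} gives $\|u_s\|_\infty^2\le4R^2s^{-1/2}$. Since $\tau<1$,
\eqref{e:Lip} yields
\begin{equation}\label{e:NS}
\|N(u_s)-N(v_s)\|_H\le Ms^{-1/2}\|u-v\|_*,\qquad u,v\in S .
\end{equation}
Taking $v=0$, we see that $N(u)$ is integrable, and bounded away from
$s=0$. So $\Gamma u-z\in C([0,\tau];H)\cap C((0,\tau];V)$ by Lemma
\ref{l:Lin}. Next, $\int_0^ts^{-1/2}ds=2\sqrt t$ and
$\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. Hence \eqref{e:Smooth} and
\eqref{e:NS} give
\[
\|\Gamma u-\Gamma v\|_*\le\pi M\sqrt\tau\,\|u-v\|_*=\tfrac12\|u-v\|_*,
\qquad\|\Gamma0\|_*\le R .
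\]
Thus $\Gamma$ is a contraction of $S$ into itself. Its fixed point
$u=\lim_n\Gamma^n0$, with $u_0=x$, is a solution.

If $x\in V$, the same estimates give $\|u_t\|_V\le\|x\|_V+2\pi MR+R$. Then
$N(u)$ is bounded, and $u-z\in C([0,\tau];V)$ by Lemma \ref{l:Lin}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Well}]
\emph{Step 1: global solutions.} Fix $(x,z)\in H\times\mcl Z$ and $T>0$,
and let $K=\sup_{t\le T+1}\|z_t\|_V$. By \eqref{e:Agmon} and
\eqref{e:Lip}, $\|N(z_t)\|_H\le K+3K^3$ for $t\le T$. Suppose that $u$ is
a solution on $[0,s]$, where $s\le T$, and that $N(u)$ is integrable. For
$w=u-z$, Lemma \ref{l:Lin}(a) and \eqref{e:Mon} with $v=z_t$ give
\[
\frac d{dt}\|w_t\|_H^2\le-2\lambda\|w_t\|_H^2-2\Ll N(z_t),w_t\Rr_H
\le\|N(z_t)\|_H^2 .
\]
Therefore
\[
\|u_s\|_H+\sup_{t\le1}\|(\theta_sz)_t\|_V
\le\|x\|_H+\sqrt T(K+3K^3)+3K=:R .
\]
Since $R$ does not depend on $s$, we can apply Lemma \ref{l:Loc} to the
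data \eqref{e:Shift} at $s=0,\tau,2\tau,\dots$ until we pass $T$. With
Lemma \ref{l:Con}, this gives a unique solution $u_t=:\Phi_t(x,z)$ on
$[0,\infty)$. It lies in $D([0,\infty);V)$ when $x\in V$. Setting
$X^x_t=\Phi_t(x,Z)$ proves (1) and (3).

\emph{Step 2: the Markov property.} Give $\mcl Z$ the $\sigma$-field
generated by the evaluations. On the set $\{\|x\|_H\le n,\ K\le n\}$ a
single step $\tau$ can be used above, and all iterates of $\Gamma$ are
jointly measurable in $(t,x,z)$. So $\Phi_t$ is measurable. By uniqueness,
$\Phi_s(x,z)=\Phi_s(x,z_{\cdot\wedge s})$. Hence $X^x$ is adapted to the
completed filtration $(\mcl F_s)$ of the $l_k$. Uniqueness and
\eqref{e:Shift} also give
\[
X^x_{s+t}=\Phi_t(X^x_s,\theta_sZ).
\]
The process $\theta_sZ$ is the stochastic convolution built from the
increments $l_k(s+\cdot)-l_k(s)$. It is therefore independent of
$\mcl F_s$ and has the law of $Z$. It follows that
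$\E[f(X^x_{s+t})\,|\,\mcl F_s]=P_tf(X^x_s)$ for all bounded Borel $f$,
which is (2).
\end{proof}

\section{Proof of Theorem \ref{t:Erg}}\label{s:Erg}
For Borel probability measures $\nu,\nu'$ on $H$, let
\[
d(\nu,\nu')=\sup\{|\nu(f)-\nu'(f)|:\ \sup|f|+\Lip(f)\le1\}.
\]
On the probability measures of any complete separable metric space, this
metric is complete and induces weak convergence
\cite[Theorem 11.3.3 and Corollary 11.5.5]{Du02}.

\begin{proof}[Proof of Theorem \ref{t:Erg}]
Let $f$ be bounded and Lipschitz. By Lemma \ref{l:Con},
\begin{equation}\label{e:Osc}
|P_tf(x)-P_tf(y)|\le\Lip(f)\,\E\|X^x_t-X^y_t\|_H\le\delta(t)\Lip(f)
\qquad\text{for all }x,y\in H .
\end{equation}
Integrating against $\nu(dx)\nu'(dy)$, we get
\begin{equation}\label{e:Diam}
d(\nu P_t,\nu'P_t)\le\delta(t)\qquad\text{for all }\nu,\nu'.
\end{equation}

\emph{Existence.} Fix any $\nu$ and take $\nu'=\nu P_s$ in \eqref{e:Diam}.
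This shows that $(\nu P_t)$ is Cauchy as $t\to\infty$, so it converges
weakly to a probability measure $\mu$. If $f$ is bounded and continuous,
then so is $P_sf$, by the first bound of Lemma \ref{l:Con}. Hence
\[
\mu(P_sf)=\lim_{t\to\infty}\nu(P_{t+s}f)=\mu(f),
\]
and $\mu$ is invariant.

\emph{Uniqueness.} If $\mu'$ is also invariant, \eqref{e:Diam} gives
$d(\mu,\mu')\le\delta(t)$ for all $t>0$. So $\mu'=\mu$.

Finally, $V$ is a Borel subset of $H$ and
$\mu(V)=\int_H\PP(X^x_1\in V)\,\mu(dx)=1$. Integrating \eqref{e:Osc}
against $\mu(dy)$ gives \eqref{e:Rate}.
\end{proof}

\begin{rem}
The proof uses the spectral gap $\gamma_1>1$. The accessibility argument
of \cite{Xu13} relies on this gap as well. The strong Feller property, an
intermediate step there, is bypassed and not reproved. It can fail under
(ii), which allows $L=0$.
\end{rem}

\section{Appendix: Proof of the elementary inequalities}
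Inequality \eqref{e:Smooth} follows from
$\gamma e^{-2\gamma t}\le t^{-1}$ for $\gamma>0$. Also
$\|u\|_V^2\ge4\pi^2\|u\|_H^2$, which gives the second half of
\eqref{e:Agmon}.

A function $u\in V$ is continuous and has mean zero, so it vanishes at
some $\xi_0$. Integrate $(u^2)'$ along each of the two arcs from $\xi_0$
to $\xi$ and add. This gives
$2u(\xi)^2\le2\int_\T|uu'|\le2\|u\|_H\|u\|_V$, the first half of
\eqref{e:Agmon}.

For \eqref{e:Lip}, use $|a^3-b^3|\le3\max\{a^2,b^2\}|a-b|$ and
$\|\Pi\|\le1$.

For \eqref{e:Mon}, note that
\[
(a^3-b^3)(a-b)=\tfrac14(a-b)^4+\tfrac34(a^2-b^2)^2\ge\tfrac14(a-b)^4 .
\]
Since $w=u-v$ has mean zero, $\Pi$ drops out of the inner product. By
Jensen's inequality,
\[
\Ll N(u)-N(v),w\Rr_H\ge\tfrac14\int_\T w^4d\xi-\|w\|_H^2
\ge\tfrac14\|w\|_H^4-\|w\|_H^2 .
\]
Adding $\|w\|_V^2\ge4\pi^2\|w\|_H^2$ gives \eqref{e:Mon}.

\end{document}
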